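# Sharp dynamic transitions of an ac-driven domain wall at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermal hysteresis of an extended domain wall in a random medium is derived from its Langevin equation, in any dimension and for both random-bond and random-field disorder. The wall is proved to follow its dc velocity–field curve, with position errors that grow only as a power of ln(1/ω). At low temperature this curve is proved to be exponentially steep. As a result, the frequency-dependent threshold predicted by Nattermann, Pokrovsky and Vinokur is a sharp transition, and we bound its width. The onset of complete reversal is equally sharp, and the saturated loop is a rectangle. No creep law is assumed.

---

Domain walls in magnets and ferroelectrics, like vortex lines and dislocations, move by sliding over pinning centers or by hopping between them. In an oscillating field this motion determines the hysteresis loop and the losses. The loop opens where the time of a thermally activated advance becomes comparable with the period, so drive and relaxation are not separated in time.

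Building on the zero-temperature theory [1], Nattermann, Pokrovsky and Vinokur (NPV) [2] replaced the wall by a flat object obeying $\dot Z=v(h(t))$, with $v(h)$ taken from the scaling theory of creep. They predicted three transitions as the amplitude $h_0$ of the field $h_0\sin\omega t$ grows. The loop opens at a threshold $h_\omega$, reversal becomes complete at $h_{t1}$, and reversible tails appear at $h_{t2}$. This picture guides the interpretation of experiments [3], but two of its ingredients have remained assumptions. One is the reduced equation of motion: a finite frequency smears depinning even at $T=0$ [4], and perturbation theory fails in $D\le4$ wall dimensions [5]. The other is the steepness of $v(h)$, which rests on scaling arguments, renormalization and simulations [6]. The closest rigorous results known to us treat constant forces without noise [7–9], or noisy hysteresis of one degree of freedom [10].

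Here we prove both ingredients for the full extended wall and deduce the transitions. Put $\Lambda=\ln(1/\omega)$. Within a field interval of order $\sqrt{T\ln(\Lambda/T)}$ around $h_\omega$, the stroke of the wall changes from a power of $\Lambda/T$ to a quantity growing as $\exp[\alpha(h_0-h_\omega)^2/T]$ or faster.

We use the no-passing rule [11] and the statistical tilt symmetry [12], which is known to yield concentration bounds in statics [13]. Comparison with paraboloids is borrowed from homogenization theory [14], and passing from boxes to the whole wall is in the spirit of [8,9]. The steepness comes from Gaussian isoperimetry, used for large deviations as in [15], together with a compression of time.

***Dc dynamics at finite temperature.*** The wall is a height $Z_x$ on a $D$-dimensional periodic lattice of side $W$. In units of friction and stiffness,

$$dZ_x=[\Delta Z_x+F_x(Z_x)+h(t)]\,dt+\sqrt{2T}\,dB_x. \tag{1}$$

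Here $\Delta$ is the lattice Laplacian and the $B_x$ are independent two-sided Brownian motions. The pinning forces $F_x(\cdot)$ are independent and identically distributed. Their law is invariant under translations of $Z$ and under $F(Z)\to-F(-Z)$, and $|F|\le F_0$, $|F'|\le F_1$. Correlations along $Z$ are arbitrary, so both types of disorder are included. Bounded forces were also assumed in [2]. In a *finite sample* each $Z_x$ is reflected at $0$ and $L$. Otherwise the wall is *free*.

We choose the unit of $Z$ so that $0\le T\le1$. Constants depend only on $D,F_0,F_1$, and $C$ may change from line to line. Probabilities refer to disorder and noise together.

Two properties of (1) are used throughout.

* *No passing.* Solutions with the same disorder and noise remain ordered if their initial data, boundary data and fields are ordered. The same holds for sub- and supersolutions. This follows from Gronwall's inequality for $\max_x(Z_x-Z'_x)_+$.
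* *Tilt symmetry.* For a deterministic $\phi_x$, the difference $Z-\phi$ solves (1) with the field $h+\Delta\phi$ in the medium $F_x(\cdot+\phi_x)$. This medium has the same law as $F$.

To define the dc velocity, start a free wall from $Z=0$ at constant $h$, and let $t\to\infty$ with $W=\lfloor t\rfloor$. Let $\bar v(h)$ be the infimum of the $c$ with $P(Z_0(t)>ct)\to0$. Let $\underline v(h)$ be the supremum of the $c$ with $P(Z_0(t)<ct)\to0$. Comparison with disorder-free walls shows that both lie within $F_0$ of $h$. The function $v=(\underline v+\bar v)/2$ is odd and nondecreasing.

Our estimates involve a field resolution $\epsilon\le1$ and an observation time $e^\lambda$, where $\lambda$ exceeds a large constant. We set

$$R=C_0\lambda^5\epsilon^{-4},\quad\text{and assume}\quad R\le e^{\lambda/2},\quad R\le W\le e^\lambda. \tag{2}$$

**Theorem 1.** *One has $\underline v=\bar v$ except at countably many fields. Assume (2). Fix a height $a$, a time $s$, a field $h$ and a speed $c\ge v(h+\epsilon)$. With probability at least $1-e^{-3\lambda}$, every solution with $Z(s)\le a$ satisfies*

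$$Z_x(t)\le a+c(t-s)+R\qquad\text{for all }x\text{ and }s\le t\le s+e^\lambda, \tag{3}$$

*as long as $h(t)\le h$ and, in a finite sample, $a+c(t-s)\ge0$. The mirror lower bound holds for $h(t)\ge h$ and $c\le v(h-\epsilon)$, as long as the line stays below $L$.*

Thus transients and memory of the initial state cost only a power of the logarithm of time. The proof studies a piece of the wall whose rim is dragged at speed $c$. With large constants, chosen in the order written, put

$$\kappa=C\sqrt\lambda,\quad K=C'\kappa,\quad \ell=\lceil C''\lambda^2\epsilon^{-2}\rceil,\quad r=\frac{\epsilon\ell^2}{8D},\quad \rho=2K\ell^2,\quad p=e^{-(D+6)\lambda}.$$

Then $3\kappa\le r\le\rho/3$ and $\rho\le C\lambda^5\epsilon^{-4}$. We assume $\rho\le e^\lambda$. Let $Q=\{|x|_\infty<\ell\}$. Denote by $U^\pm(t;f,c)$ the solution of (1) in $Q$ with constant field $f$, initial height $\pm\rho$, and height $ct$ outside $Q$.

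Let $\xi_x$ be the stationary process with $d\xi_x=-\xi_x\,dt+\sqrt{2T}\,dB_x$ in $Q$, and put $\xi=0$ outside. On a unit time interval,

$$P(\sup|\xi_x|>z)\le Ce^{-z^2/CT}. \tag{4}$$

Call the noise *quiet* if $|\xi_x|\le\kappa$ in $Q$ for $0\le t\le e^\lambda$. By (4), this fails with probability at most $p^2/2$. The variable $y=U-\xi-ct$ obeys

$$\dot y_x=\Delta y_x+\mathcal F_x(y_x,t)+f-c,\qquad \mathcal F_x(y,t)=F_x(y+ct+\xi_x)+\xi_x+\Delta\xi_x, \tag{5}$$

and $|\mathcal F|\le K$ for quiet noise. Let $\psi$ solve $-\Delta\psi=1$ in $Q$ and vanish outside, so that $0<\psi\le\ell^2/2$ in $Q$. For quiet noise and $|f-c|\le2K$, comparison with a constant plus a multiple of $\psi$ gives

$$|U^\pm_x-ct|\le2\rho,\qquad |\dot y_x|\le C\rho. \tag{6}$$

**Lemma 1.** *For each $c$ there is a field $H$, with $|H-c|\le K$, such that for $f=H$ and every $t\in[0,e^\lambda]$,*

$$P(U_0^->ct+r)\le p^2,\qquad P(U_0^+<ct-r)\le p^2.$$

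*Proof.* Cut $\xi$ off at $\pm\kappa$ in (5), so that $|\mathcal F|\le K$ at all times. Give $y$ the constant value $a$ outside $Q$. Then $a+(f-c\mp K)\psi$ are a subsolution and a supersolution. The solutions started from the subsolution at time $-n$ increase with $n$ to a bounded solution $Y^a$, defined for all times.

This solution is minimal in the following sense. Take any bounded supersolution that is defined for all times and has outside values at least $a$. It lies above the subsolution, because the Dirichlet heat flow forgets its initial data. It therefore lies above each approximant, and above $Y^a$. In particular, $Y^a$ increases with $a$. The law of $\mathcal F$ is invariant under time shifts, so $Y^a$ is stationary. Write $Y=Y^0$.

By tilt symmetry, raising $f$ by $f'$ changes $Y$ in law to $Y+f'\psi$. Hence the mean of $Y_0$ vanishes at exactly one field $f=H$. The bounds above give $|H-c|\le K$ and $|Y|\le K\ell^2$.

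To bound the fluctuations of $Y_0$, define

$$\Theta=\inf\{a:\ Y_0^a(0)>0\}.$$

Since $Y^a$ has the law of $Y+a$, and $\{\Theta<a\}\subset\{Y^a_0(0)>0\}\subset\{\Theta\le a\}$, the variable $\Theta$ has the law of $-Y_0$.

Reveal the disorder and the noise in the slabs $x_1=j$, in the order $j=0,1,\dots,\ell-1,-1,\dots,-\ell+1$. For each $j$ choose $\phi(x_1)$ with the following properties:

* $0\le\phi\le6K\ell$ for $|x_1|\le\ell$;
* $\phi=0$ at the origin and on all earlier slabs;
* $\Delta\phi=2K$ for $|x_1-j|\le1$, and $\Delta\phi=0$ elsewhere.

For $j\ge1$ take $\phi=2K\sum_{i=j-1}^{j+1}(x_1-i)_+$, and for $j\le-1$ take its mirror image. For $j=0$ take $\phi=K|x_1|+2K(|x_1|-1)_+$.

Now change slab $j$ arbitrarily, keep the earlier slabs, and replace $F_x$ by $F_x(\cdot+\phi_x)$ on the later ones. Mark the new system by a prime. We have $\mathcal F'_x(y-\phi_x,t)=\mathcal F_x(y,t)$ except for $|x_1-j|\le1$, where the two differ by at most $2K$. Therefore $Y^a-\phi$ is a supersolution of the primed equation, with boundary values at least $a-6K\ell$. Minimality and $\phi(0)=0$ give $\Theta'\ge\Theta-6K\ell$.

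The shift preserves the law of the later slabs. Consequently each increment of the martingale of conditional means of $\Theta$ ranges over an interval of length at most $6K\ell$. The Azuma–Hoeffding inequality [16] yields

$$P(|Y_0|>r/2)\le2\exp\Big(-\frac{r^2}{144K^2\ell^3}\Big)\le \frac{p^2}{2}.$$

For quiet noise, $Y+\xi+ct$ solves (1) in $Q$ and lies between $U^-$ and $U^+$. Since $\kappa\le r/2$, the lemma follows. ∎

**Lemma 2.** *Let $\rho\le W\le e^\lambda$ and $|f-c|\le2K$. Suppose that $P(U_0^-(t;f,c)>ct+2r)\le p$ for every $t\in[t_0,t_1]\subset[0,e^\lambda]$. Fix $a$ and $s$, and put $b(t)=a+c(t-s)$. With probability at least $1-e^{-3\lambda}$, every wall with $Z(s)\le a$ satisfies $Z(t)\le b(t)+3\rho$ for $0\le t-s\le t_1-t_0$. This holds as long as $h(t)\le f-\epsilon$ and, in a finite sample, $b(t)\ge0$. The mirror statement holds for $U^+$ and $h(t)\ge f+\epsilon$.*

*Proof.* Use the hypothesis on a time grid of spacing $1/C\rho$, and use (6) between grid points. Except with probability $Ce^{2\lambda}p$, we get $U_0^-\le ct+3r$ throughout $[t_0,t_1]$, together with (6).

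By tilt symmetry, each box $z+Q$ carries a solution $P^z$ of (1) at the field $f-\epsilon$, in the actual medium and noise, such that the process $P^z_{z+x}(t)-b(t)$ has the law of

$$U_x^-(t')-ct'+2\rho+\frac{\epsilon|x|^2}{2D},\qquad t'=t-s+t_0.$$

A union bound over the $W^D$ centers shows that, with the stated probability, all $P^z$ have three properties. They are at least $b$ everywhere, at most $b+2\rho+3r$ at the center, and at least $b+2\rho+4r$ on the rim.

As long as $\max_xZ_x\le b+2\rho+4r$, no passing in each box gives $Z_z\le P^z_z\le b+2\rho+3r$. By continuity the higher level is never reached. Reflection does not interfere: at $L$ it pushes downward, and at $0$ it acts only when $Z_x=0\le b\le P_x^z$. ∎

*Proof of Theorem 1.* Assume $\rho\le e^{\lambda/2}$. We first relate $H$ to $v$. Put $\lambda_k=\lambda+k$ and $\epsilon_k=\epsilon e^{-k/10}$, so that $\rho_k\le C\rho e^{k/2}$. Define speeds by $c_0=c$ and $c_{k+1}=c_k+7\rho_{k+1}e^{-\lambda_k}$. Then

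$$c_k\le c+\eta,\qquad \eta=C\rho e^{-\lambda}.$$

Let $H_k$ be the corresponding fields from Lemma 1. Suppose that $H_{k+1}+\epsilon_{k+1}\le H_k-\epsilon_k$. Apply Lemma 2 twice to a flat free wall of side $\lfloor e^{\lambda_k}\rfloor$, at a field between these two values. At $t=e^{\lambda_k}$ this gives $c_{k+1}t-3\rho_{k+1}\le c_kt+3\rho_k$, which is false. Hence $H_{k+1}>H_k-\epsilon_k-\epsilon_{k+1}$, and summation gives $H_k-\epsilon_k\ge H-22\epsilon$ for all $k$.

At the field $H-22\epsilon$, Lemma 2 therefore applies on every scale, and $\rho_ke^{-\lambda_k}\to0$. Together with the mirror argument, this proves

$$\bar v(H-22\epsilon)\le c+\eta,\qquad \underline v(H+22\epsilon)\ge c-\eta. \tag{7}$$

If $h<h'$ and $\underline v(h')<c<\bar v(h)$, take $44\epsilon<h'-h$ and $\lambda$ large. Whatever the value of $H$, one of the inequalities (7) is violated. Thus $\bar v(h)\le\underline v(h')$, and the two monotone functions agree wherever they are continuous.

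Finally let $c\ge v(h+23\epsilon)$, and take $H$ for the speed $c+2\eta$. By (7), $v(H+22\epsilon)>v(h+23\epsilon)$, so $h<H-\epsilon$. Lemma 2 then gives (3) with the error $3\rho+2\eta e^\lambda\le C\rho$. Replacing $\epsilon$ by $\epsilon/23$ completes the proof. ∎

***Steepness of the velocity–field curve.*** A frequency selects a definite field only if $v(h)$ has no plateaus. The next result excludes them without any information about the pinning barriers.

**Theorem 2.** *There are constants $\alpha>0$ and $C_1$ with the following property. Let $T>0$, $\Lambda\ge3$ and*

$$C_1T\ln(\Lambda/T)\le\delta^2\le\min(1,T\Lambda). \tag{8}$$

*If $v(h)\ge e^{-\Lambda}$, then $v(h+\delta)\ge e^{-\Lambda+\alpha\delta^2/T}$.*

The idea is that a creeping wall spends nearly all its time waiting, and that a small extra field can replace the waiting. Put

$$\lambda=2\Lambda,\quad \epsilon=\delta/27,\quad c=\tfrac12e^{-\Lambda},\quad \gamma=4e^{\alpha\delta^2/T},\quad \tau_1=\gamma^3,\quad \tau_2=\gamma^4.$$

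Since $\delta^2\ge T$, the quantities $\ell$, $\rho$, $R$ and $1/\epsilon$ are bounded by fixed powers of $\Lambda/T$. We choose $\alpha$ small and then $C_1$ large. By (8), $\gamma$ then exceeds any prescribed power of $\Lambda/T$, while $\tau_2\le e^\Lambda$.

A set $A$ of configurations is called *increasing* if $u\in A$ and $u'\ge u$ imply $u'\in A$.

**Lemma 3.** *Fix the disorder, and hold the outside of $Q$ at a constant height $\theta$. Start from any $u$ with $|u_x-\theta|\le3\rho$. Let $|f|\le2K$ and $\tau_1\le\tau\le2\tau_1$, and let $A$ be an increasing Borel set. Let $q$ be the probability of being in $A$ after a time $\tau_2$ at the field $f$. Let $q'$ be that probability after the shorter time $\tau$ at the field $f+3\epsilon$. Then $q'\ge q-p^2$.*

*Proof.* We add to the field a deterministic *control* $g_x(t)$. It has *size* $s$ if $\int|g|^2dt\le2Ts^2$, where $|\cdot|$ is the Euclidean norm.

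*Small noise.* Let $\beta=4D+F_1$, a Lipschitz constant of the drift in the maximum norm, and let $\sigma=\epsilon/(2\beta+2)$. Restart $\xi$ from zero. Let $\mathcal N$ be the set of noise paths with $|\xi_x|\le\sigma$ in $Q$ during the whole run. The bound (4) still holds, so

$$P(\mathcal N^c)\le C\ell^D\tau_2e^{-\sigma^2/CT}<\tfrac12.$$

For noise in $\mathcal N$, the functions $U-\xi\pm\sigma\min(t,1)$ are a subsolution and a supersolution of the noiseless equations with fields shifted by $\pm\epsilon$ and the same control. Hence the final state lies between the final states of these two noiseless evolutions.

*Gaussian estimates.* Let $\Phi$ be the normal distribution function, and write $P(\mathcal N)=\Phi(a)$ with $a>0$. Denote by $\mathcal N+g$ the paths obtained by adding $g$ to the thermal force. The isoperimetric inequality [17] states that the union of the sets $\mathcal N+g$ over all controls of size $s$ has probability at least $\Phi(a+s)$. The shift inequality [18] states that each of these sets has probability at least $\Phi(a-s)$. Therefore:

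(G1) Every event of probability at least $\Phi(-s)$ meets $\mathcal N+g$ for some control of size $s$.

(G2) $P(\mathcal N+g)>\Phi(-s)$ for every control of size $s$.

We need only $\Phi(-s)\ge p^2$, so $s^2\le C\lambda$.

*Dissipation.* A noiseless controlled path $w$ at a field $f'$, with $|f'|\le3K$, obeys $\dot w=-\nabla E+g$, where

$$E(w)=\tfrac12\sum_{\langle xx'\rangle}(w_x-w_{x'})^2-\sum_{x\in Q}\int_\theta^{w_x}[F_x(z)+f']\,dz.$$

Thus $\dot E\le\frac12(|g|^2-|\dot w|^2)$. The initial energy is at most $C\ell^D\rho^2$. By the Poincaré inequality in $Q$, $\min E\ge-C\ell^{D+2}K^2$. It follows that

$$\int(|\dot w|^2+|g|^2)\,dt\le C\ell^D\rho^2\le\epsilon^2\gamma. \tag{9}$$

*Compression.* Let $w$ have duration $\tau_2$ and field $f+\epsilon$. Put $m_0=|\dot w|/(|\dot w|+\epsilon)$. By (9) and the Cauchy–Schwarz inequality, $\int m_0\,dt\le\sqrt{\gamma\tau_2}<\tau$. So there is a function $m$ with $m_0<m\le1$ and $\int m\,dt=\tau$.

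In the new time $dt'=m\,dt$, each component obeys $dw_x/dt'=\dot w_x/m\le\dot w_x+\epsilon$. Hence $w$ becomes a subsolution of duration $\tau$ at the field $f+2\epsilon$. The size of its control has not grown, since $m\le1$. The true solution with this control ends at least as high as $w$.

*Stretching.* Let $w$ have duration $\tau$ and field $f+2\epsilon$. By (9), there is an instant at which $|\dot w|+|g|\le\epsilon$. At that configuration, the drift with field $f+\epsilon$ and no control is nonpositive at every site. Insert there a pause of length $\tau_2-\tau$ with zero control. The result is a supersolution of duration $\tau_2$ at the field $f+\epsilon$, with a control of the same size. The true solution ends no higher than $w$.

*Conclusion.* There is nothing to prove if $q<p^2$. Suppose that $q\ge\Phi(-s)\ge p^2$ with $s\ge0$. By (G1) and the small-noise comparison, some control of size $s$ leads to $A$ without noise, in the time $\tau_2$ at the field $f+\epsilon$. By compression, another one does so in the time $\tau$ at the field $f+2\epsilon$. The small-noise comparison and (G2) give $q'>\Phi(-s)$. This settles the case $q\le\frac12$, and shows that $q>\frac12$ implies $q'>\frac12$.

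In the latter case we may assume $1-q'=\Phi(-s)\ge p^2$. By (G1) and the small-noise comparison, some control of size $s$ leads to the complement of $A$ without noise, in the time $\tau$ at the field $f+2\epsilon$. Stretching, the small-noise comparison and (G2) now give $1-q>1-q'$. ∎

*Proof of Theorem 2.* Take $H$ for the speed $c$. Since $c+\eta<e^{-\Lambda}\le v(h)$, Eq. (7) gives $H<h+22\epsilon$.

Let $V$ be the box process at the field $H$, started from the height $\rho$, whose outside is held at $\theta_j=c(j+1)\tau_2$ during the $j$th time step of length $\tau_2$, for $j=0,1,\dots$. As $c\tau_2\le1$, this boundary lies between $ct$ and $ct+1$. Hence $V\ge U^+(\cdot\,;H,c)$. By (6), $V$ begins each step within $3\rho$ of $\theta_j$, except with probability $p^2$ at any fixed disorder.

Fix $t\in[\tau_1,e^\lambda/\gamma]$ and put $k=\lfloor t/\tau_1\rfloor$. Let $V'$ have the same initial state and the same heights $\theta_j$, but the field $H+3\epsilon$. Its $k$ steps have length $\tau_1$, except that the last is prolonged to end at $t$.

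The probability of entering an increasing set is an increasing function of the initial state. Such a function is an average of indicators of increasing sets. Lemma 3 can therefore be iterated, which gives

$$P(V'(t)\in A)\ge P(V(k\tau_2)\in A)-2kp^2.$$

Take $A=\{u_0\ge ck\tau_2-r\}$, average over the disorder, and use Lemma 1. Put $c'=\gamma c$. The boundary of $V'$ stays below the line of slope $c'$ that starts at height $1$, and $ck\tau_2\ge c't-1$. So

$$P\big(U_0^+(t;H+3\epsilon,c')<c't-r-2\big)\le(2k+1)p^2\le p.$$

This is the hypothesis of the mirror form of Lemma 2, on an interval of length $t_*\ge e^\lambda/2\gamma$. Apply that lemma and Theorem 1 to a flat free wall of side $\lfloor e^\lambda\rfloor$ at the field $H+4\epsilon$. With positive probability,

$$c't_*-3\rho\le Z_0(t_*)\le v(H+5\epsilon)\,t_*+R.$$

Therefore $v(h+\delta)\ge\gamma(c-CRe^{-\lambda})\ge\gamma c/2$, which is the claim. ∎

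***Ac fields.*** We first derive the reduced equation of motion, for any temperature and waveform.

**Theorem 3.** *Assume (2). Let $h(t)$ be continuous, with total variation $\mathcal V$ on a time interval $[0,t_1]$, where $t_1\le e^\lambda$ and $n=1+\mathcal V/\epsilon\le e^\lambda$. Let $X^\pm$ solve*

$$\dot X^\pm=v\big(h(t)\pm2\epsilon\big),$$

*reflected at $0$ and $L$ in a finite sample. With probability at least $1-e^{-\lambda}$, every wall with $X^-(0)\le Z(0)\le X^+(0)$ satisfies*

$$X^-(t)-2nR\le Z_x(t)\le X^+(t)+2nR\qquad\text{for all }x\text{ and }t\le t_1. \tag{10}$$

*Proof.* Divide time into at most $n$ intervals on which $h$ varies by at most $\epsilon$. Let $h_j$ be its maximum on the $j$th interval. The reflected path $X$ that starts at $X^+(0)$ and has the speeds $c_j=v(h_j+\epsilon)$ lies below $X^+$. It consists of at most $2n$ linear pieces.

Apply Theorem 1 to these pieces in turn. On a piece with $X=0$, use the slope $0\ge c_j$. On a piece with $X=L$, there is nothing to prove. Each piece adds at most $R$ to the error. The lower bound is symmetric. ∎

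Now let $h(t)=h_0\sin\omega t$ and $\Lambda=\ln(1/\omega)$, and take $\lambda=2\Lambda$. Define

$$S_\pm=\int_0^{\pi/\omega}v(h_0\sin\omega t\pm2\epsilon)\,dt.$$

Start the wall from $Z=0$. Up to the error in (10), its greatest height in the first half-period lies between $\min(L,S_-)$ and $S_+$. Its height at the field maximum lies between $\min(L,S_-/2)$ and $S_+/2$. So reversal is completed within a half-period when $S$ passes $L$, and within a quarter-period when $S$ passes $2L$.

These are the NPV equations for $h_{t1}$ and $h_{t2}$, now with error bounds. For bounded $h_0$, the choice $\epsilon=(\Lambda^5/L)^{1/6}$ makes both the field error and the relative error in $L$ of order $\epsilon$, provided that (2) holds.

For the thresholds themselves, define

$$h_*(\nu)=\inf\{h:\ v(h)\ge\nu\},\qquad h_\omega=h_*(\omega),\qquad h_L=h_*(\omega L).$$

**Theorem 4.** *Let $T>0$, let $\Lambda$ be large, and let $h_0\le\Lambda$. Let $\delta$ satisfy (8), with $C_1$ enlarged and $\alpha$ reduced if necessary. Put*

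$$G=e^{\alpha\delta^2/T},\qquad R=C\Lambda^5\delta^{-4},$$

*so that $G\ge R^2$, and let $R\le W\le\omega^{-2}$. In a sample of thickness $L\ge1$, each of the following holds with probability at least $1-\omega$.*

*(a) If $h_0\le h_\omega-\delta$, a flat wall stays within $2R$ of its initial position for $G$ periods.*

*(b) If $h_0\ge h_\omega+\delta$, a wall started at $Z=0$ is everywhere above $\min(L,G)-R$ at the first maximum of the field.*

*Suppose in addition that $\omega L\le e^{-\delta^2/T}$.*

*(c) If $h_0\le h_L-\delta$, a wall started at $Z=0$ stays below $L/G+R$ for $G$ periods.*

*(d) If $h_0\ge h_L+\delta$, consider any given cycle and any state at its beginning. From the moment the rising field passes $h_L+\delta$ until it has fallen to $-h_L+\delta$, the wall is everywhere above $L-L/G-2R$. The mirror statement holds in the other half of the cycle.*

*Proof.* For $\nu=\omega$ or $\nu=\omega L$, Theorem 2 with the increment $\delta/4$ gives

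$$v(h_*-\delta/2)\le\nu/G^3,\qquad v(h_*+\delta/2)\ge\nu G^3, \tag{11}$$

once $\alpha$ has been divided by 48. The second inequality follows from $v(h_*+\delta/4)\ge\nu$. If the first failed, we would get $v(h_*-\delta/4)\ge\nu$, contrary to the definition of $h_*$.

We use Theorem 1 with $\lambda=2\Lambda$ and $\epsilon=\delta/4$. For (a) and (c), take lines of slope $\pm\nu/G^3$ over the whole time $2\pi G/\omega$.

For (b) and (d), consider the rise of the field from $h_*+3\delta/4$ to $h_*+\delta$. It takes a time at least $\delta/(4h_0\omega)\ge1/(\omega G^2)$. By (11), a lower line may start from $0$ and have any slope up to $\nu G^3$. It can therefore reach the height $\min(L,G)$ in case (b), and $L$ in case (d). In case (b) we continue this line, at constant height if necessary, up to the field maximum, and absorb the second error into the constant in $R$. In case (d), a second lower line, of slope $-\omega L/G^3$, applies until the field has fallen to $-h_L+\delta$. ∎

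Parts (a) and (b) establish the first transition. Let $T\to0$ at fixed $T\Lambda$, the combination that controls the NPV phase diagram. Then $\delta$ may be of order $\sqrt{T\ln(1/T)}$, so the width of the transition vanishes. At any fixed distance from $h_\omega$, the stroke in a sufficiently thick sample is at most a power of $\ln(1/\omega)$ below the threshold and at least a power of $1/\omega$ above it.

For $L\gg R$, parts (c) and (d) place $h_{t1}$, $h_{t2}$, the coercive field and the reversal field within $\delta$ of $h_L$. With the magnetization $M=M_s(2\bar Z/L-1)$, where $\bar Z$ is the spatial mean, the saturated loop is a rectangle of area

$$\mathcal A=4M_sh_L+O\big(M_s[\delta+h_0/G+h_0R/L]\big). \tag{12}$$

The threshold is much larger than the width of the transition whenever the medium pins at $T=0$ and $T\Lambda$ is small. Let $h_p$ be the supremum of the fields at which the zero-temperature velocity is nonpositive. Under (8),

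$$h_\omega\ge h_p-C\sqrt{T\Lambda}. \tag{13}$$

To see this, take a flat free wall of side $\lfloor\omega^{-2}\rfloor$. By (4), with high probability $|\xi_x|\le C\sqrt{T\Lambda}$ at all its sites up to the time $\omega^{-2}$. Then $Z-\xi$ is a subsolution of the noiseless equation at the field $h+C\sqrt{T\Lambda}$. If this field is below $h_p-\delta$, Theorem 1 at $T=0$ keeps $Z$ below $CR$. The lower bound of Theorem 1 at temperature $T$ then gives $v(h-\delta)\le CR\omega^2<\omega$, which proves (13).

A simple sufficient condition for $h_p>0$ is that every $F_x$ takes a value at most $-F_*$ in each interval of length $a$, with $F_*>2Da$. Choosing such a point in $[0,a]$ at each site gives a static supersolution for $h\le F_*-2Da$.

Finally, consider $\omega\to0$ at fixed $T$. Here Theorem 2 is too weak, and we add as a hypothesis the creep law used in [2], namely $\ln(1/v)\sim(h_T/h)^\mu$ as $h\to0$. Let $L=\omega^{-a}$ with $0<a<1$. The hypothesis gives (11) with $\delta$ any fixed small fraction of $h_*$ and $G$ a small power of $1/\omega$, while $R$ remains a power of $\Lambda$. The proof of Theorem 4 then applies unchanged. The transitions have vanishing relative width, and

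$$h_\omega\sim h_T\Lambda^{-1/\mu},\qquad h_{t1}\sim h_{t2}\sim h_T[\ln(1/\omega L)]^{-1/\mu}.$$

For a fixed ratio $h_0/h_\omega>1$, Eq. (10) with $\epsilon=h_0/\Lambda$ also gives the stroke of a free wall, $\omega^{-1+(h_\omega/h_0)^\mu+o(1)}$.

To summarize, we have derived from the Langevin equation of a disordered wall its reduced equation of motion at any temperature, and the exponential steepness of its velocity–field curve at low temperature. Together they turn the NPV thresholds into sharp transitions with explicit widths, in every dimension. The thresholds are expressed through the true dc velocity, which we have not computed. In particular, we prove neither the creep law nor the NPV interpolation formula for $h_\omega$, and the preceding paragraph is conditional on the former. The slow drift of incomplete loops over arbitrarily many cycles also lies beyond Eq. (10).

---

[1] I. F. Lyuksyutov, T. Nattermann and V. Pokrovsky, Phys. Rev. B **59**, 4260 (1999).

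[2] T. Nattermann, V. Pokrovsky and V. M. Vinokur, Phys. Rev. Lett. **87**, 197005 (2001).

[3] Th. Braun *et al.*, Phys. Rev. Lett. **94**, 117601 (2005); W. Kleemann *et al.*, *ibid.* **99**, 097203 (2007); S. M. Yang *et al.*, Phys. Rev. B **82**, 174125 (2010).

[4] A. Glatz, T. Nattermann and V. Pokrovsky, Phys. Rev. Lett. **90**, 047201 (2003).

[5] F. Schütze and T. Nattermann, arXiv:0906.1917.

[6] E. E. Ferrero, L. Foini, T. Giamarchi, A. B. Kolton and A. Rosso, arXiv:2001.11464; G. Russo *et al.*, arXiv:2604.17600.

[7] N. Dirr, P. W. Dondl and M. Scheutzow, Interfaces Free Bound. **13**, 411 (2011).

[8] T. Bodineau and A. Teixeira, Commun. Math. Phys. **334**, 843 (2015).

[9] J. Fischer and J. Ingmanns, arXiv:2603.12179 and arXiv:2611.32724.

[10] N. Berglund and B. Gentz, Nonlinearity **15**, 605 (2002).

[11] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[12] U. Schulz, J. Villain, E. Brézin and H. Orland, J. Stat. Phys. **51**, 1 (1988).

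[13] B. Dembin, D. Elboim, D. Hadas and R. Peled, arXiv:2401.06768.

[14] L. A. Caffarelli, P. E. Souganidis and L. Wang, Commun. Pure Appl. Math. **58**, 319 (2005).

[15] G. Ben Arous and M. Ledoux, "Schilder's large deviation principle without topology," Pitman Res. Notes Math. **284** (1993).

[16] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963); K. Azuma, Tôhoku Math. J. **19**, 357 (1967).

[17] C. Borell, Invent. Math. **30**, 207 (1975); V. N. Sudakov and B. S. Tsirelson, J. Sov. Math. **9**, 9 (1978).

[18] J. Kuelbs and W. V. Li, "Some shift inequalities for Gaussian measures," in *High Dimensional Probability* (Birkhäuser, 1998).
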